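\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Df}{\mathbf{D}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Lf}{\mathbf{L}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\Qf}{\mathbf{Q}}
\newcommand{\Sf}{\mathbf{S}}
\newcommand{\Uf}{\mathbf{U}}
\newcommand{\Vf}{\mathbf{V}}
\newcommand{\Wf}{\mathbf{W}}
\newcommand{\Zf}{\mathbf{Z}}
\newcommand{\ff}{\mathbf{f}}
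\newcommand{\gf}{\mathbf{g}}
\newcommand{\rf}{\mathbf{r}}
\newcommand{\uf}{\mathbf{u}}
\newcommand{\vf}{\mathbf{v}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The regularity threshold for stable ODE blowup]{The regularity threshold
for stable ODE blowup in strongly perturbed wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider complex-valued solutions, without symmetry, of strongly perturbed
wave equations with a focusing superconformal power nonlinearity in $d\geq3$
dimensions. Under a smoothness condition on the power, which is void for $d=3$,
we prove that ODE blowup is asymptotically stable in $H^s\times H^{s-1}$ for $s$
above the scaling exponent $s_p$, and that the blowup surface is of class
$C^{1,\omega}$. The threshold is sharp. At $s=s_p$ stability persists for real
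even data but fails in general, even for the unperturbed equation: arbitrarily
small perturbations lead to solutions that drift along the family of ODE blowups
and have no asymptotic profile.
\end{abstract}
\maketitle

\section{Introduction}
The simplest singularity of the equation
$\Box u:=(\partial_t^2-\Delta_x)u=|u|^{p-1}u$ on $\R^{1+d}$ is the
\emph{ODE blowup}
\[
\kappa_p(T-t)^{-\alpha},\qquad \alpha:=\tfrac{2}{p-1},\qquad
\kappa_p:=(\alpha(\alpha+1))^{\frac1{p-1}}.
\]
Its robustness can be tested by changing the data and by changing the equation.
Donninger and Wallauch \cite{DW20} did both at once. They showed that for $d=3$
and $p>3$ it is stable under radial perturbations in $H^2\times H^1$, even after
large terms of lower order have been added to the equation. Scaling suggests that
much less regularity should suffice, namely
\[
s_p:=\tfrac d2-\alpha
\]
derivatives. For real radial solutions of the unperturbed equation this has been
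confirmed for several powers, beginning with the energy-critical case $d=3$,
$p=5$ in \cite{Don17}.

Here we determine what happens without symmetry. Stability holds in
$H^s\times H^{s-1}$ for $s>s_p$, and it is \emph{false} for $s=s_p$. In
particular, the theorem of \cite{Don17} extends neither to nonradial nor to
complex-valued data.

The reason can be seen heuristically. A perturbation of the data produces a
blowup time $T(x)$ and a phase $\theta(x)$ that vary in space, and the profile at
$x$ is determined by $\nabla T(x)$ and $\theta(x)$. For the linearized equation
these two functions are $\alpha$ derivatives smoother than the data. They
therefore lie in $H^{s+\alpha}$, and point values are defined on this space
exactly when $s>s_p$. For real even data both vanish at the origin, which hides
the obstruction.

\subsection{Setup}
Throughout, $d\geq3$ and $p>1+\frac4{d-1}$, so that $\frac12<s_p<\frac d2$. With
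$u[t]:=(u(t,.),\partial_tu(t,.))$ we study
\begin{equation}\label{eq:main}
\begin{cases}
\Box u+F(t,x,u,\partial u)=N(u):=|u|^{p-1}u,\\
u[T_0]=(f,g),
\end{cases}
\end{equation}
for complex-valued $u$ in the cone
$\Gamma^T:=\{(t,x):T_0\leq t<T,\ |x|<T-t\}$. Lorentz boosts and phase shifts of
the ODE blowup yield the solutions
\[
u^T_a(t,x):=e^{i\theta}\kappa_p(1-|\beta|^2)^{\frac\alpha2}
(T-t+\beta\cdot x)^{-\alpha},\qquad a=(\beta,\theta)\in\R^d\times\R,\quad|\beta|<1,
\]
of the equation with $F=0$. Derivatives with respect to $u$ are understood in the
real sense.

\begin{asm}\label{asm}
Let $s\geq s_p$. Let $k$ be the least integer with $k>s-\frac12$ if
$s\leq\frac d2$, and the least integer with $k\geq s-1$ if $s>\frac d2$. There are
$\ell_0\in(0,1]$, $M\geq0$, $q\in[1,p)$, and an integer $0\leq b<\frac{p-1}2$ such
that, for $|t-1|,|x|\leq\ell_0$, $F$ is the sum of a function $A(t,x,u)$ and of
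finitely many terms
\[
B(t,x)u^i\bar u^j\partial u\quad\text{or}\quad
B(t,x)u^i\bar u^j\partial\bar u,\qquad i+j\leq b.
\]
Here $\partial$ is one of $\partial_t,\partial_{x_1},\dots,\partial_{x_d}$ or, if
$s\leq2$, also $\frac x{|x|}\cdot\nabla$. The functions $A$ and $B$ are
measurable, belong to $W^{k,\infty}_\loc$ for fixed $t$, and satisfy
\[
|\nabla_x^iD_u^jA|\leq M(1+|u|)^{q-j},\qquad|\nabla_x^iB|\leq M
\qquad(i+j\leq k).
\]
In addition:
\begin{enumerate}
\item If $b\geq1$, then $s>\frac{d-1}2$.
\item If $s\leq\frac d2$, then $k\leq p$ unless $p$ is an odd integer, and
$k\leq q$ unless $A$ is a polynomial in $u,\bar u$.
\end{enumerate}
\end{asm}

Condition (1) is automatic for $p>5$. For $d=3$ it matches the known
ill-posedness in $H^1\times L^2$ caused by a term $u\partial u$ \cite{Lin96}.
Condition (2) asks for smoothness at $u=0$, a value that rough solutions can take.
It is void for $s<\frac32$, which covers the energy-critical equation in every
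dimension. For $d\leq7$ and $s$ close to $s_p$, the inequality $k\leq p$ holds for
all $p$ in our range.

Let $\B_R\subset\R^d$ be the open ball of radius $R$ about $0$, $\B:=\B_1$,
$\Hc^\sigma(\B_R):=H^\sigma\times H^{\sigma-1}(\B_R)$, and
$\Hc^\sigma:=\Hc^\sigma(\B)$. We set
\[
\Df_\lambda(f,g):=(\lambda^\alpha f(\lambda\,.),\lambda^{\alpha+1}g(\lambda\,.)),
\qquad\gamma:=\min\{\alpha(p-q),1-\alpha b\}\in(0,1].
\]
We fix $R>1$, write $T_0=1-\ell$ with $0<\ell\leq\ell_0/4$, and measure the
perturbation of data and equation by
\[
\delta(f,g):=\big\|\Df_\ell\big((f,g)-u_0^1[T_0]\big)\big\|_{\Hc^s(\B_R)}
+M\ell^\gamma.
\]
The constants in the theorems do not depend on $M$ or $\ell$. Thus $F$ may be
arbitrarily large if $\ell$ is small. Solutions are understood as in
Definition~\ref{def:sol}.

\begin{thm}\label{thm:stable}
Let Assumption \ref{asm} hold with $s>s_p$ and let
$0<\omega<\min\{s-s_p,\alpha,\gamma\}$. There are $\delta_0,C>0$ with the
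following property. If $\delta:=\delta(f,g)\leq\delta_0$, then there exist $T$ and
$a$ with $\ell^{-1}|T-1|+|a|\leq C\delta$ such that Eq.~\eqref{eq:main} has a
unique solution $u$ in $\Gamma^T$, and
\[
\big\|\Df_{T-t}\big(u[t]-u^T_a[t]\big)\big\|_{\Hc^s}
\leq C\delta\Big(\frac{T-t}\ell\Big)^\omega\qquad\text{for all }t\in[T_0,T).
\]
\end{thm}

Since $\Df_{T-t}u_a^T[t]$ is nonzero and independent of $t$, the solution blows up
with profile $u^T_a$. It does so along a whole spacelike surface.

\begin{cor}\label{cor:surface}
In Theorem \ref{thm:stable} let $R=3$ and let $\delta_0$ be small enough. Then
there are $T\in C^{1,\omega}(\B_\ell)$ and $\theta\in C^{0,\omega}(\B_\ell)$ such
that $u$ exists in the union of the backward cones with tips $(T(x),x)$,
$x\in\B_\ell$. In each of them the conclusion of Theorem \ref{thm:stable} holds,
centered at $x$, with $a=(\nabla T(x),\theta(x))$.
\end{cor}

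At the critical regularity, a reflection symmetry is enough for stability.

\begin{thm}\label{thm:even}
Let Assumption \ref{asm} hold with $s=s_p$, and suppose that $F$ preserves the
class of real functions that are even in $x$. There are $\delta_0,C>0$ such that
for all real even $(f,g)$ with $\delta:=\delta(f,g)\leq\delta_0$ there is a $T$
with $|T-1|\leq C\delta\ell$ for which Eq.~\eqref{eq:main} has a unique solution
$u$ in $\Gamma^T$. The norm $\|\Df_{T-t}(u[t]-u^T_0[t])\|_{\Hc^s}$ is at most
$C\delta$ and tends to $0$ as $t\to T-$.
\end{thm}

Without this symmetry, the solution can follow any small, slowly varying path of
profiles.

\begin{thm}\label{thm:drift}
Let Assumption \ref{asm} hold with $s=s_p$. There are $\eta,\delta_0,C>0$ with the
following property. Let $a\in H^1_\loc([0,\infty),\R^{d+1})$ satisfy
\[
a(0)=0,\qquad\sup|a|\leq\eta,\qquad
\delta:=\|\dot a\|_{L^2(0,\infty)}+M\ell^\gamma\leq\delta_0.
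\]
Then there are data with $\delta(f,g)\leq C\delta$ whose unique solution $u$
exists in $\Gamma^1$ and for which
\[
\big\|\Df_{1-t}\big(u[t]-u^1_{a'}[t]\big)\big\|_{\Hc^s}\Big|_{a'=a(\log\frac\ell{1-t})}
\]
is at most $C\delta$ and tends to $0$ as $t\to1-$. If $F$ preserves real functions
and $\theta\equiv0$, the data can be taken real. If $F$ preserves radial functions
and $\beta\equiv0$, they can be taken radial.

In particular, for suitable $\ell$ there are data with arbitrarily small
$\delta(f,g)$ such that $\|\Df_{T-t}(u[t]-u^T_{a'}[t])\|_{\Hc^s}\to0$ holds for no
$T$ and no fixed $a'$.
\end{thm}

Theorem \ref{thm:stable} contains the main theorem of \cite{DW20}. The hypotheses
made there force the coefficients of the time derivative and of the radial
derivative to be real-affine in $u$ and Lipschitz in $|x|$. They therefore imply
Assumption \ref{asm} with $d=3$ and $k=b=1$, both for $s=2$ and for
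$\max\{1,s_p\}<s<\frac32$. For radial data, uniqueness gives $\beta=0$.

\subsection{Related results}
For subconformal powers, the stability of the ODE blowup family in the energy
space and the regularity of the blowup surface are due to Merle and Zaag
\cite{MZ15,MZ16}. Blowup rates for perturbed equations were obtained by Hamza and
Zaag \cite{HZ12,HZ13}. For superconformal powers and $F=0$, Donninger and
Sch\"orkhuber \cite{DS16} proved nonradial stability in $H^2\times H^1$ for $d=3$.
Ostermann \cite{Ost} treated all $d$ and $p$ for real data and integer
$s>\frac d2$, and Liu \cite{Liu} extended this to large boosts. Kadar and Li
\cite{KL} proved stability and smoothness of the blowup surface at high
regularity. They also construct solutions with a prescribed blowup surface, a
problem studied earlier in \cite{KiL,CMZ}.

As far as we know, the previous results at $s=s_p$ are all radial and have $F=0$.
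They cover the energy-critical power for $3\leq d\leq6$ \cite{Don17,DR,Wal23} and
the quintic power \cite{Wal24}; see also \cite{Bri} for random radial data. They
rest on Strichartz estimates with a potential, obtained from an ODE construction
of the resolvent. These include radial endpoint bounds that we do not pursue.

We use the framework of \cite{DS16,DW20}: a semigroup in similarity coordinates,
modulation, variation of $T$, and the fact that $F$ is small on small scales. The
transfer of the free Strichartz estimates to these coordinates is taken from
\cite{Don17}, and the choice of Strichartz norms from Lindblad and Sogge
\cite{LS}. Two steps are new. First, the potential gains a derivative, and after
giving up half a derivative the free evolution is square integrable in similarity
time. This replaces the resolvent construction. Second, we use explicit
high-frequency solutions of the linearized equation to steer the neutral modes.

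\subsection{Preliminary transformations}
Let $\lambda=T-t=(T-T_0)e^{-\tau}$, $x=\lambda y$, and
$\Psi(\tau)=(\psi_1,\psi_2)(\tau):=\Df_\lambda u[t]$. Then Eq.~\eqref{eq:main} in
$\Gamma^T$ becomes
\begin{equation}\label{eq:sim}
\partial_\tau\Psi=\Lf\Psi+(0,N(\psi_1))+\Vf(\Psi,\tau)
\qquad\text{on }[0,\infty)\times\B,
\end{equation}
where
\begin{align*}
\Lf\Psi&:=\big(\psi_2-y\cdot\nabla\psi_1-\alpha\psi_1,\
\Delta\psi_1-y\cdot\nabla\psi_2-(\alpha+1)\psi_2\big),\\
\Vf(\Psi,\tau)&:=\big(0,\,-\lambda^{\alpha+2}F(T-\lambda,\lambda y,
\lambda^{-\alpha}\psi_1,\lambda^{-\alpha-1}(\psi_2,\nabla\psi_1))\big).
\end{align*}
We split $\Vf=\Vf_A+\Vf_B$ according to Assumption \ref{asm}. We will always have
$\lambda\leq1$.

We write $B^\sigma_c$ for the Besov space $B^\sigma_{c,2}(\B)$, defined by
restriction, and $\Bc^\sigma_c:=B^\sigma_c\times B^{\sigma-1}_c$. Dotted spaces
are the homogeneous ones on $\R^d$. Let $E$ be Rychkov's extension operator
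\cite{Ryc} followed by a fixed cutoff. It is bounded on all Besov spaces and on
$W^{j,c}$ for $j\geq0$, $1<c<\infty$. We use it tacitly to transfer product and
interpolation inequalities from $\R^d$ to $\B$.

\section{Linear theory}
\subsection{Semigroup theory}
Call $(c_0,c)$ \emph{admissible} if $2<c_0\leq\infty$, $2\leq c\leq\infty$, and
$\frac1{c_0}+\frac{d-1}{2c}\leq\frac{d-1}4$. Its \emph{loss} is
$\iota:=\frac d2-\frac dc-\frac1{c_0}$. Set
\[
r:=\tfrac{2(d+1)}{d-1},\qquad r':=\tfrac{2(d+1)}{d+3},\qquad
m:=\tfrac{(p-1)(d+1)}2.
\]
Then $\frac1{r'}=\frac1r+\frac2{d+1}$ and $m>\max\{r,p\}$. The pairs $(r,r)$ and
$(m,m)$ are admissible with losses $\frac12$ and $s_p$.

If $b\geq1$ we need two more pairs. In this case
$s>\frac d2-\frac1{\max\{2,b\}}$, so we can fix $\bar b\in(\max\{2,b\},\infty)$
and $0<\varepsilon<\min\{1,s-1\}$ such that $(\bar b,\infty)$ has loss at most
$s-\varepsilon$. If $s>\frac d2$ we also take $\varepsilon<s-\frac d2$. With
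$\bar p:=\max\{p,5\}$, the pair $(\bar p-1,d(\bar p-1))$ is admissible with loss
$\max\{s_p,\frac{d-1}2\}\leq s$.

The Strichartz estimates \cite[Proposition 3.1]{GV} state that on $\R^{1+d}$
\begin{equation}\label{eq:GV}
\|v[\,.\,]\|_{L^{c_0}\dot\Bc^{\sigma-\iota}_c}\lesssim
\|v[0]\|_{\dot\Hc^\sigma}+\|\Box v\|_{L^{r'}\dot B_{r'}^{\sigma-1/2}}
\end{equation}
for all $\sigma\in\R$ and all admissible pairs.

\begin{lem}\label{lem:local}
Let $\sigma\in\R$ and let $I=[\tau_0,\tau_1]$ have length at most $1$. If the
right-hand side below is finite, the equation
$\partial_\tau\Phi=\Lf\Phi+(0,G)+\G'$ on $I\times\B$ with given $\Phi(\tau_0)$ has
a unique distributional solution $\Phi\in C(I,\Hc^\sigma)$. For each admissible
pair,
\[
\|\Phi\|_{L^{c_0}(I,\Bc_c^{\sigma-\iota})}\lesssim\|\Phi(\tau_0)\|_{\Hc^\sigma}
+\|G\|_{L^{r'}(I,B_{r'}^{\sigma-1/2})}+\|\G'\|_{L^1(I,\Hc^\sigma)}.
\]
\end{lem}
\begin{proof}
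The equation is autonomous, so let $\tau_0=0$ and $\lambda=e^{-\tau}\simeq1$.
Extend data and forcing by $E$ and solve the wave equation in the variables
$(t,x)$. For high frequencies use \eqref{eq:GV}, together with Minkowski's
inequality for $\G'$. For low frequencies use Bernstein's inequality and the
$L^2$-boundedness of the propagators for bounded times. Uniqueness follows by
mollifying in $x$ and applying the energy inequality in slightly smaller cones.
\end{proof}

Let $\Wf(\tau)$, $\tau\in\R$, be the free wave propagator on $\R^d$ for time
$1-e^{-\tau}$, followed by $\Df_{e^{-\tau}}$. This group solves
$\partial_\tau\Phi=\Lf\Phi$ on $\R^d$ and satisfies
\begin{equation}\label{eq:W}
\|\Wf(\tau)\ff\|_{\dot\Hc^\sigma}=e^{-(\sigma-s_p)\tau}\|\ff\|_{\dot\Hc^\sigma}.
\end{equation}
By Lemma \ref{lem:local}, $\Sf(\tau)\ff:=(\Wf(\tau)E\ff)|_\B$ is a $C_0$-semigroup
on each $\Hc^\sigma$. Its generator acts as $\Lf$, and its domain contains
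$C^\infty(\overline\B)^2$.

\begin{lem}\label{lem:decay}
If $0\leq\omega_1<\alpha$ and $\sigma\geq s_p+\omega_1$, then
$\|\Sf(\tau)\|_{\Hc^\sigma\to\Hc^\sigma}\lesssim e^{-\omega_1\tau}$.
\end{lem}
\begin{proof}
Since $s_p+\omega_1<\frac d2$, we have
$\|\ff|_\B\|_{\Hc^\sigma}\lesssim\|\ff\|_{\dot\Hc^\sigma}
+\|\ff\|_{\dot\Hc^{s_p+\omega_1}}$. Since $s_p-1>-\frac d2$, both homogeneous
norms of the compactly supported function $E\ff$ are bounded by
$\|\ff\|_{\Hc^\sigma}$. Now apply \eqref{eq:W}.
\end{proof}

From now on $\omega$ is as in Theorem \ref{thm:stable} if $s>s_p$, and $\omega:=0$
if $s=s_p$. Let $\omega':=\frac12(\omega+\gamma)$. Let $\varrho:=\bar b/b$ if
$b\geq1$ and $\varrho:=2$ otherwise. We write $I_n:=[n,n+1]$, and time norms are
taken over $[0,\infty)$ unless indicated.

\begin{defi}
The space $\X$ consists of the $\Phi=(\phi_1,\phi_2)\in C([0,\infty),\Hc^s)$ with
finite norm
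\[
\|\Phi\|_\X:=\|e^{\omega\tau}\Phi\|_{L^\infty\Hc^s\cap L^2\Hc^{s-1/2}}
+\|e^{\omega\tau}\phi_1\|_{L^rB_r^{s-1/2}\cap L^mL^m}
+\sup_n\|\Phi\|_{L^{\bar b}(I_n,\Bc^\varepsilon_\infty)},
\]
where the last term is omitted if $b=0$. The space $\Y$ consists of the triples
$\G=(\G_1,\G_2,\G_3)$, $\G_1=(0,G_1)$, with finite norm
\[
\|\G\|_\Y:=\|e^{\omega\tau}G_1\|_{L^{r'}B_{r'}^{s-1/2}}
+\|e^{\omega\tau}\G_2\|_{L^2\Hc^{s+1/2}}+\|e^{\omega'\tau}\G_3\|_{L^\varrho\Hc^s}.
\]
In an equation, $\G$ stands for $\G_1+\G_2+\G_3$.
\end{defi}

Note that $\Y$ is separable and reflexive, and that
$\|e^{\omega\tau}\G_3\|_{L^1\Hc^s}\lesssim\|\G\|_\Y$.

\begin{prop}\label{prop:free}
Solutions of $\partial_\tau\Phi=\Lf\Phi+\G$ satisfy
$\|\Phi\|_\X\lesssim\|\Phi(0)\|_{\Hc^s}+\|\G\|_\Y$ and
$\|\Phi(\tau)\|_{\Hc^s}\to0$ as $\tau\to\infty$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:local}, the last term of the norm is controlled once the
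$L^\infty\Hc^s$ norm is, so we ignore it.

Let $s>s_p$ and $\omega<\omega_1<\min\{\alpha,s-s_p\}$. Denote by $g_n$ the norm
of the forcing on $I_n$ that appears in Lemma \ref{lem:local} with $\sigma=s$. As
$r'\leq2$, we have $\|(e^{\omega n}g_n)\|_{\ell^2}\lesssim\|\G\|_\Y$. Lemmas
\ref{lem:local} and \ref{lem:decay} bound each unweighted norm of $\Phi$ on $I_n$
by a multiple of
\[
e^{-\omega_1n}\|\Phi(0)\|_{\Hc^s}+\sum_{j\leq n}e^{-\omega_1(n-j)}g_j.
\]
The estimate follows from Young's inequality, since all time exponents in $\X$ are
at least~$2$.

Now let $s=s_p$. The same argument with $\sigma=s+\frac12$ handles $\G_2$, and
Minkowski's inequality reduces $\G_3$ to the homogeneous case. We may thus assume
$\G=\G_1$. We extend $\Phi(0)$ and $G_1$ by $E$ and solve on $\R^d$. For
$\sigma=s_p$ all norms in \eqref{eq:GV} are unchanged by the passage to similarity
coordinates, because $d\tau=dt/\lambda$ and
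\[
\alpha+s_p-\iota-\tfrac dc=\tfrac1{c_0},\qquad
\alpha+2+s_p-\tfrac12-\tfrac d{r'}=\tfrac1{r'}.
\]
Hence \eqref{eq:GV} holds for $\Phi$ on $[0,\infty)$. Next, let
$\chi(\rho):=\min\{\rho^{\alpha/2},\rho^{-1/2}\}$ and
$\|\ff\|_*:=\|\chi(|\nabla|)\ff\|_{\dot\Hc^s}$. We have
$\|\Wf(\tau)\ff\|_*=\|\chi(e^{-\tau}|\nabla|)\ff\|_{\dot\Hc^s}$, so Plancherel's
theorem gives
\[
\int_\R\|\Wf(\tau)\ff\|_*^2\,d\tau
=\|\ff\|_{\dot\Hc^s}^2\int_0^\infty\chi(\rho)^2\frac{d\rho}\rho.
\]
By \eqref{eq:GV} with the pair $(\infty,2)$, we may take
$\ff=\int_0^\infty\Wf(-\tau')\G_1(\tau')\,d\tau'$ here. As $r'<2$, the
Christ--Kiselev lemma \cite{CK} allows us to restrict this integral to
$\tau'<\tau$. Thus $\|\Phi(\tau)\|_*$ is controlled in $L^2_\tau$, and also in
$L^\infty_\tau$ since $\chi\leq1$.

As $s+\frac\alpha2<\frac d2$, the norm $\|\,.\,\|_*$ bounds every $C^j$ norm of
the low-frequency part. It also bounds the $H^{s-1/2}\times H^{s-3/2}$ norm of the
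high-frequency part. The other norms of the high-frequency part are bounded by
\eqref{eq:GV}. This proves the estimate.

Finally, $\Phi(\tau)\to0$ holds for smooth data and smooth forcing with compact
support in $\tau$, by Lemma \ref{lem:decay}. The general case follows by density.
\end{proof}

\subsection{The modulation ansatz}
\begin{defi}\label{def:sol}
A function $u$ on $\Gamma^T$ is a solution of Eq.~\eqref{eq:main} if
$\Psi\in C([0,\infty),\Hc^s)$ attains the data and satisfies Eq.~\eqref{eq:sim} in
distributions. If $s\leq\frac d2$, we also require
$\Psi\in L^{c_0}_\loc([0,\infty),\Bc_c^{s-\iota})$ for all admissible pairs.
\end{defi}

Cones with other centers are treated by translation. A solution restricts to a
solution in any smaller backward cone. By our choice of pairs, or by Sobolev
embedding if $s>\frac d2$, every solution satisfies
\begin{equation}\label{eq:int}
\psi_1\in L^m_\loc L^m\quad\text{and, if }b\geq1,\quad
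\psi_1\in L^{\bar p-1}_\loc L^{d(\bar p-1)},\quad
\Psi\in L^{\bar b}_\loc\Bc^\varepsilon_\infty.
\end{equation}

The function $u^T_a$ corresponds to the static solution
\[
\Psi_a=\Big(U_a,\frac{\alpha U_a}{1+\beta\cdot y}\Big),\qquad
U_a(y):=e^{i\theta}\kappa_p(1-|\beta|^2)^{\frac\alpha2}(1+\beta\cdot y)^{-\alpha},
\]
of Eq.~\eqref{eq:sim} with $\Vf=0$. Set $\rf_j:=\partial_{a_j}\Psi_a|_{a=0}$ and
$\gf:=\partial_\lambda\Df_\lambda\Psi_0|_{\lambda=1}$, that is,
\[
\rf_j=-\alpha\kappa_py_j(1,\alpha+1)\quad(j\leq d),\qquad
\rf_{d+1}=i\kappa_p(1,\alpha),\qquad\gf=\alpha\kappa_p(1,\alpha+1).
\]
We write $h\cdot\rf:=\sum_jh_j\rf_j$ for $h\in\R^{d+1}$. Further, let
$n(z):=N(1+z)-1-DN(1)z$ and
\[
\Lf'\Phi:=(0,DN(\kappa_p)\phi_1)
=\big(0,\ (\alpha+1)(\alpha+2)\Re\phi_1+i\alpha(\alpha+1)\Im\phi_1\big).
\]
Since $N$ is multiplicative, the ansatz $\Psi=\Psi_{a(\tau)}+\Phi$ with $a(0)=0$
turns Eq.~\eqref{eq:sim} into
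\begin{equation}\label{eq:mod}
\partial_\tau\Phi=(\Lf+\Lf')\Phi-\dot a\cdot\rf+\mathcal G(\Phi,a,T),
\end{equation}
where $\mathcal G$ is the triple
\begin{align*}
\mathcal G_1&:=\big(0,N(U_a)\,n(\phi_1/U_a)\big)+\Vf_A,\\
\mathcal G_2&:=\big(0,[DN(U_a)-DN(\kappa_p)]\phi_1\big)
-\dot a\cdot(\partial_a\Psi_a-\rf),\\
\mathcal G_3&:=\Vf_B.
\end{align*}
If $s>\frac d2$, we move $\Vf_A$ from $\mathcal G_1$ to $\mathcal G_3$.

\subsection{Spectral analysis of $\Lf+\Lf'$}
The operator $\Lf'$ maps $\Hc^\sigma$ boundedly into $\Hc^{\sigma+1}$ for every
$\sigma$. Because of this gain we need spectral information only in
$\Hc^{s+1/2}$, where there is a gap even if $s=s_p$. Let $\Sf'$ be the real-linear
semigroup generated by $\Lf+\Lf'$ on this space.

\begin{prop}\label{prop:spec}
There are bounded real-linear projections $\Pf,\Qf$ on $\Hc^{s+1/2}$ onto
$\operatorname{span}_\R\{\rf_1,\dots,\rf_{d+1}\}$ and $\R\gf$, respectively, with
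$\Pf\Qf=\Qf\Pf=0$. They commute with $\Sf'$, with complex conjugation, and with
the action of $O(d)$. For some $\omega_2>\omega$,
\[
\Sf'(\tau)\Pf=\Pf,\qquad\Sf'(\tau)\Qf=e^\tau\Qf,\qquad
\|\Sf'(\tau)(\I-\Pf-\Qf)\|\lesssim e^{-\omega_2\tau}.
\]
\end{prop}
\begin{proof}
Real and imaginary parts decouple. They are governed by the complex-linear
operators $\Lf_\nu:=\Lf+\Lf'_\nu$, $\Lf'_\nu\ff:=(0,\nu(\nu+1)f_1)$, with
$\nu=\alpha+1$ and $\nu=\alpha$, respectively. Fix
$\omega<\omega_2<\omega_1<\min\{\alpha,1,s+\frac12-s_p\}$. As $\Lf_\nu'$ is
compact, Lemma \ref{lem:decay} and \cite[Proposition IV.2.12]{EN} show that the
essential growth bound is at most $-\omega_1$. By
\cite[Corollary IV.2.11, Theorem V.3.1]{EN}, the spectrum in $\Re z\geq-\omega_2$
consists of finitely many eigenvalues of finite algebraic multiplicity, and the
semigroup is $O(e^{-\omega_2\tau})$ on the complementary spectral subspace.

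Let $z$ be such an eigenvalue. If $(z-\Lf_\nu)\ff=\tilde\ff$ with
$\tilde\ff\in C^\infty(\overline\B)^2$, then
\[
\ff=\int_0^\infty e^{-z\tau}\Sf(\tau)(\Lf'_\nu\ff+\tilde\ff)\,d\tau.
\]
By Lemma \ref{lem:decay}, each use of this identity gains one derivative. Hence
all generalized eigenfunctions are smooth on $\overline\B$. By the familiar
relation $\partial_j\Lf_\nu=(\Lf_\nu-1)\partial_j$, their derivatives of order $l$
lie in the generalized eigenspace of $z+l$, which is trivial for large $l$. So
they are pairs of polynomials.

On polynomials $\Lf_\nu$ is block triangular with respect to the degree. On
homogeneous pairs of degree $l$ the diagonal block is
\[
\begin{pmatrix}-l-\alpha&1\\ \nu(\nu+1)&-l-\alpha-1\end{pmatrix},
\]
with eigenvalues $\nu-\alpha-l$ and $-\nu-1-\alpha-l$. In $\Re z>-1$ this leaves,
for $\nu=\alpha+1$, the eigenvalues $1$ and $0$ with algebraic multiplicities $1$
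and $d$. For $\nu=\alpha$ it leaves the simple eigenvalue $0$. The eigenfunctions
$\gf$, $\rf_1,\dots,\rf_d$, and $\rf_{d+1}$ exhaust these multiplicities. We let
$\Pf$ and $\Qf$ act on real and imaginary parts by the Riesz projections for $0$
and $1$. They inherit the symmetries of $\Sf'$.
\end{proof}

\section{Nonlinear theory}
\subsection{Estimates on the nonlinearity}
Set $\mu:=\min\{1,p-1\}$ and
\[
\Lambda(z):=\big\||z|^\mu+|z|^{p-1}\big\|_{L^{(d+1)/2}(\B)}.
\]
We begin with a chain rule, proved by nonlinear interpolation in the manner of
\cite{Pee}.

\begin{lem}\label{lem:chain}
Let $s\leq\frac d2$ and $\sigma:=s-\frac12\in(0,k)$. Then
\[
\|n(z)\|_{B^\sigma_{r'}}\lesssim\Lambda(z)\|z\|_{B^\sigma_r}.
\]
Suppose that $\Xi\in W^{k,\infty}_\loc(\B\times\C)$ satisfies
$|\nabla_y^iD_z^j\Xi|\leq(1+|z|)^{p-j}$ for $i+j\leq k$, and that these derivatives
vanish when $j>p$. Then
\[
\|\Xi(.,z)\|_{B^\sigma_{r'}}\lesssim(1+\Lambda(z))(1+\|z\|_{B^\sigma_r}).
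\]
\end{lem}
\begin{proof}
For $j\geq0$ let $z_j$ be the Littlewood--Paley projection of $Ez$ to frequencies
$\lesssim2^j$, restricted to $\B$. Then $\Lambda(z_j)\lesssim\Lambda(z)$, and
$e_j:=\|z-z_j\|_{L^r}+2^{-jk}\|z_j\|_{W^{k,r}}$ satisfies
$\|(2^{j\sigma}e_j)\|_{\ell^2}\lesssim\|z\|_{B^\sigma_r}$. We have
\[
|D^ln(z)|\lesssim|z|^{1+\mu-l}+|z|^{p-l}\quad(l=0,1),\qquad
|D^ln(z)|\lesssim1+|z|^{p-l}\quad(2\leq l\leq p).
\]
By Assumption \ref{asm}(2), $D^ln=0$ for $p<l\leq k$. H\"older's inequality gives
\[
\|n(z)-n(z_j)\|_{L^{r'}}\lesssim\Lambda(z)\|z-z_j\|_{L^r},\qquad
\|n(z_j)\|_{L^{r'}}\lesssim\Lambda(z)\|z_j\|_{L^r}.
\]
A derivative of $n(z_j)$ of order $K\in[1,k]$ is bounded almost everywhere by a
sum of terms
\begin{equation}\label{eq:terms}
|z_j|^{\rho-l}\prod_{i=1}^l|\nabla^{k_i}z_j|,\qquad k_i\geq1,\quad\sum k_i=K,\quad
\max\{l,1+\mu\}\leq\rho\leq p.
\end{equation}
Let $c:=(\rho-1)\frac{d+1}2$ and
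$\frac1{c_i}:=(1-\frac{k_i}K)\frac1c+\frac{k_i}{Kr}$. The Gagliardo--Nirenberg
inequality reads
$\|\nabla^{k_i}z_j\|_{L^{c_i}}\lesssim
\|z_j\|_{L^c}^{1-k_i/K}\|z_j\|_{W^{K,r}}^{k_i/K}$. As
$\frac{\rho-l}c+\sum\frac1{c_i}=\frac1{r'}$, the $L^{r'}$ norm of \eqref{eq:terms}
is at most a multiple of
$\|z_j\|_{L^c}^{\rho-1}\|z_j\|_{W^{k,r}}\lesssim\Lambda(z)\|z_j\|_{W^{k,r}}$. Thus
\[
\|n(z)-n(z_j)\|_{L^{r'}}+2^{-jk}\|n(z_j)\|_{W^{k,r'}}\lesssim\Lambda(z)e_j,
\]
and the first claim follows from $B^\sigma_{r'}=(L^{r'},W^{k,r'})_{\sigma/k,2}$.
For $\Xi$ the only additional terms are $1$, $|z-z_j|$, and $|\nabla^Kz_j|$. Since
$r'<r$, we obtain the last inequality with $(1+\Lambda(z))(2^{-jk}+e_j)$ on the
right.
\end{proof}

Each term of $\Vf_B$ has the second component
\begin{equation}\label{eq:VB}
\lambda^{1-\alpha(i+j)}\tilde B\,\psi_1^i\bar\psi_1^j\,v,
\end{equation}
where $v$ is a component of $(\psi_2,\nabla\psi_1)$ or of its conjugate, and
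$\tilde B=-B(t,\lambda y)$, possibly times a component of $y/|y|$. Multiplication
by $\tilde B$ has norm $\lesssim M$ on $L^2$, $H^{-1/2}$, and $H^{s-1}$. Indeed,
$k\geq\max\{1,s-1\}$, and $y/|y|$ multiplies $H^\sigma$ for $|\sigma|\leq1$ by
Hardy's inequality, duality, and interpolation. If $b\geq1$, so that $s>1$, we
also use
\begin{align}
\|wv\|_{H^{s-1}}&\lesssim\|w\|_{B^\varepsilon_\infty}\|v\|_{H^{s-1}}
+\|w\|_{H^s}\|v\|_{B_\infty^{\varepsilon-1}},\label{eq:prod1}\\
\|wv\|_{L^2}&\lesssim\|w\|_{B_\infty^{1-s+\varepsilon}}\|v\|_{H^{s-1}}
+\|w\|_{H^1}\|v\|_{B_\infty^{\varepsilon-1}}.\label{eq:prod2}
\end{align}
The first is the usual paraproduct estimate \cite[Theorems 2.82 and 2.85]{BCD}.
For the second, decompose dyadically as $wv=\sum_jw_{<j}v_j+\sum_jw_jv_{\leq j}$.
By H\"older's inequality, the $j$-th terms are bounded by $2^{-j\varepsilon}$
times the right-hand side.

\begin{lem}\label{lem:G}
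Let $\delta,\eta$ be small. If $0<T-T_0\leq2\ell$, $a(0)=0$, $\sup|a|\leq\eta$, and
$\|\Phi\|_\X+\|e^{\omega\tau}\dot a\|_{L^2}\leq\delta$, then
\[
\|\mathcal G(\Phi,a,T)\|_\Y\lesssim\delta^{1+\mu}+\eta\delta+M\ell^\gamma.
\]
\end{lem}
\begin{proof}
For small $a$, the functions $U_a^{\pm1}$ are smooth in $(a,y)$ up to
$\partial\B$. Hence
\[
\|\mathcal G_2\|_{\Hc^{s+1/2}}\lesssim\eta\big(\|\phi_1\|_{H^{s-1/2}}+|\dot a|\big),
\]
which contributes $\eta\delta$.

Let $z:=\phi_1/U_a$. Since $2\leq\mu\frac{d+1}2\leq m$, interpolation between
$L^2L^2$ and $L^mL^m$ gives $\|\Lambda(z)\|_{L^{(d+1)/2}_\tau}\lesssim\delta^\mu$.
If $s\leq\frac d2$, Lemma \ref{lem:chain} and H\"older's inequality in $\tau$ yield
$\|e^{\omega\tau}n(z)\|_{L^{r'}B^{s-1/2}_{r'}}\lesssim\delta^{1+\mu}$. If
$s>\frac d2$, then $z$ is uniformly small and $n$ is smooth near $0$, so
$\|n(z)\|_{H^s}\lesssim\|z\|_{H^s}^2\lesssim\delta^2e^{-2\omega\tau}$. This gives
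the same bound, because $\omega>0$ and $H^s(\B)\subset B_{r'}^{s-1/2}$.

Next, $\Vf_A=(0,-A_\lambda(y,\psi_1))$ with
$A_\lambda(y,z):=\lambda^{\alpha p}A(T-\lambda,\lambda y,\lambda^{-\alpha}z)$, and
\[
|\nabla_y^iD_z^jA_\lambda|\leq M\lambda^{\alpha(p-q)}(\lambda^\alpha+|z|)^{q-j}
\qquad(i+j\leq k).
\]
If $s\leq\frac d2$, Assumption \ref{asm}(2) shows that
$A_\lambda=M\lambda^\gamma\Xi$ with $\Xi$ as in Lemma \ref{lem:chain}. Therefore
\[
\|A_\lambda(.,\psi_1)\|_{L^{r'}(I_n,B_{r'}^{s-1/2})}\lesssim M\ell^\gamma e^{-\gamma n}.
\]
If $s>\frac d2$, then $|\psi_1|\simeq1$ and $s-1\leq k\leq s$. Moser's estimate in
$H^k$ then gives $\|\Vf_A\|_{\Hc^s}\lesssim M\lambda^\gamma$.

Finally, \eqref{eq:VB}, \eqref{eq:prod1}, and the tame product estimates in
$H^s\cap L^\infty$ and $B^\varepsilon_\infty$ give
\[
\|\Vf_B\|_{\Hc^s}\lesssim
M\lambda^\gamma(1+\|\Psi\|_{\Bc^\varepsilon_\infty})^b\|\Psi\|_{\Hc^s},
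\]
where the middle factor is absent for $b=0$. Hence
$\|\Vf_B\|_{L^\varrho(I_n,\Hc^s)}\lesssim M\ell^\gamma e^{-\gamma n}$. Since
$\omega<\omega'<\gamma$, the weighted bounds can be summed over $n$.
\end{proof}

Our nonlinearities need not be Lipschitz in these norms. We use the following
substitute.

\begin{lem}\label{lem:weak}
Let $(\Phi^n,a^n,T^n)$ and $(\Phi,a,T)$ be as in Lemma \ref{lem:G}. Suppose that
$\Phi^n(\tau)\rightharpoonup\Phi(\tau)$ in $\Hc^s$ for each $\tau$, that
$\dot a^n\rightharpoonup\dot a$ in $L^2$, and that $T^n\to T$. Then
$\mathcal G(\Phi^n,a^n,T^n)\rightharpoonup\mathcal G(\Phi,a,T)$ in $\Y$.
\end{lem}
\begin{proof}
The sequence is bounded in the reflexive space $\Y$, so it suffices to show that
each component converges in distributions. We have $a^n\to a$ locally uniformly.
By Rellich's theorem and dominated convergence, $\Psi^n\to\Psi$ in
$L^2_\loc\Hc^\sigma$ for $\sigma<s$. As $m>p$, the $L^m$ bound gives
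$\psi_1^n\to\psi_1$ in $L^p_\loc L^p$. This settles all terms except $\Vf$.

For $\Vf$ we return to the variables $(t,x)$. The changes of coordinates preserve
time slices and converge smoothly on compact sets. So, locally in the interior of
$\Gamma^T$, we have $u^n\to u$ in $L^p$ and $\partial u^n\to\partial u$ in
$L^2H^{-1/2}$. If $b\geq1$, the latter holds in $L^2L^2$. As $q<p$ and $2b<p$,
each term of $F$ converges in distributions, and this persists when we transform
back.
\end{proof}

\subsection{Uniqueness}
\begin{lem}\label{lem:unique}
Two solutions in the same cone with the same data coincide.
\end{lem}
\begin{proof}
Let $W=(w_1,w_2):=\Psi-\tilde\Psi$ vanish at $\tau_0$. It suffices to show that
$W=0$ on a short interval $I=[\tau_0,\tau_1]$. With
$\Theta:=1+|\psi_1|+|\tilde\psi_1|$, the differences of the terms $N$ and $\Vf_A$
are $O(\Theta^{p-1}|w_1|)$.

If $b=0$, let $D:=\|W\|_{L^\infty(I,\Hc^{1/2})}+\|w_1\|_{L^r(I\times\B)}$, which is
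finite by \eqref{eq:int}. Lemma \ref{lem:local} with $\sigma=\frac12$ and the
embeddings $B^0_r\subset L^r$, $L^{r'}\subset B^0_{r'}$ give
\[
D\lesssim\big(\|\Theta\|^{p-1}_{L^m(I\times\B)}+|I|\big)D.
\]

If $b\geq1$, let
$D:=\|W\|_{L^\infty(I,\Hc^1)}+\|w_1\|_{L^{\bar b}(I,B_\infty^{1-s+\varepsilon})}$,
which is again finite. The difference of the terms \eqref{eq:VB} is
$O(\Theta^b(|w_2|+|\nabla w_1|)+\Theta^{b-1}|w_1\tilde v|)$. By \eqref{eq:int} and
\eqref{eq:prod2}, $\Theta\in L^{\bar b}(I,L^\infty)$ and
$\|w_1\tilde v\|_{L^{\bar b}(I,L^2)}\lesssim D$. We put all terms in $L^1L^2$ and
use $H^1\subset L^{2d/(d-2)}$. Lemma \ref{lem:local} with $\sigma=1$ gives
\[
D\lesssim\big(\|\Theta\|^{\bar p-1}_{L^{\bar p-1}(I,L^{d(\bar p-1)})}
+|I|^{1-b/\bar b}\big)D.
\]
In both cases $D=0$ if $I$ is short enough.
\end{proof}

We also record that, since $\alpha m=d+1$,
\begin{equation}\label{eq:Lm}
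\|u\|^m_{L^m(\Gamma^T)}=\int_0^\infty\|\psi_1(\tau)\|^m_{L^m(\B)}\,d\tau.
\end{equation}
This is infinite if $\Psi(\tau)$ stays close to the family $\Psi_a$, with
$|\beta|$ bounded away from $1$, for large $\tau$. By \eqref{eq:int}, such a $u$
is not the restriction of a solution in a cone with a later tip.

\section{Unstable subspaces}
\subsection{The modulation equation}
We first solve the linear version of Eq.~\eqref{eq:mod}. The eigenvalue $0$ is
absorbed by a function $h$, which will become $\dot a$. The eigenvalue $1$ is
absorbed by a number $\zeta$, which will determine $T$.

\begin{prop}\label{prop:lin}
There is a bounded real-linear map $(\uf,\G)\mapsto(\Phi,h,\zeta)$ from
$\Hc^s\times\Y$ to $\X\times e^{-\omega\tau}L^2((0,\infty),\R^{d+1})\times\R$ such
that
\[
\partial_\tau\Phi=(\Lf+\Lf')\Phi-h\cdot\rf+\G,\qquad\Phi(0)=\uf+\zeta\gf,
\]
and $\Phi(\tau)\to0$ in $\Hc^s$. If $(\uf,\G)$ is real, even, or radial, then so
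are $\Phi$ and $h\cdot\rf$.
\end{prop}
\begin{proof}
Let $\Phi^0$ solve $\partial_\tau\Phi^0=\Lf\Phi^0+\G$ with $\Phi^0(0)=\uf$, and set
$\mathbf H:=\Lf'\Phi^0$. By Proposition~\ref{prop:free},
\[
\|e^{\omega\tau}\mathbf H\|_{L^2\Hc^{s+1/2}}\lesssim
\|e^{\omega\tau}\Phi^0\|_{L^2\Hc^{s-1/2}}\lesssim\|\uf\|_{\Hc^s}+\|\G\|_\Y.
\]
Define $h$ by $h\cdot\rf=\Pf\mathbf H$ and let
\[
\Phi^1(\tau):=\int_0^\tau\Sf'(\tau-\tau')(\I-\Pf-\Qf)\mathbf H(\tau')\,d\tau'
-\int_\tau^\infty e^{\tau-\tau'}\Qf\mathbf H(\tau')\,d\tau'.
\]
Then $\partial_\tau\Phi^1=(\Lf+\Lf')\Phi^1+(\I-\Pf)\mathbf H$ and
$\Phi^1(0)=\zeta\gf$ for some $\zeta\in\R$. Proposition \ref{prop:spec} and Young's
inequality bound $\|e^{\omega\tau}\Phi^1\|_{L^2\Hc^{s+1/2}}$,
$\|e^{\omega\tau}h\|_{L^2}$, and $|\zeta|$ by the above norm of $\mathbf H$. The
sum $\Phi:=\Phi^0+\Phi^1$ solves the stated problem. Its bound in $\X$ and its
decay follow from Proposition \ref{prop:free} with $\G_2$ replaced by
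$\G_2+\Lf'\Phi-h\cdot\rf$. Each step respects the symmetries.
\end{proof}

\subsection{Variation of blowup time}
We use the Schauder--Tychonoff theorem in the following form: a weakly
sequentially continuous map of a closed ball in a separable reflexive Banach space
into itself has a fixed point.

\begin{proof}[Proof of Theorems \ref{thm:stable} and \ref{thm:even}]
Let $\vf:=\Df_\ell((f,g)-u_0^1[T_0])$ and $T=1+\zeta\ell$ with $\zeta$ small. The
initial condition reads $\Phi(0)=\Uf(\zeta)+\zeta\gf$, where
\[
\Uf(\zeta):=\Df_{1+\zeta}(\Psi_0+\vf)-\Psi_0-\zeta\gf.
\]
Since $R>1$, the map $\Uf$ is continuous into $\Hc^s$ near $\zeta=0$, and
$\|\Uf(\zeta)\|_{\Hc^s}\lesssim\delta+\zeta^2$.

Let $s>s_p$. For $(\uf,\G)$ in the closed ball of small radius $\delta_1$ in
$\Hc^s\times\Y$, let $(\Phi,h,\zeta)$ be given by Proposition \ref{prop:lin}, and
set $a(\tau):=\int_0^\tau h$. As $\omega>0$, we have $\sup|a|\lesssim\delta_1$.
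Define
\[
\mathbf K(\uf,\G):=\big(\Uf(\zeta),\mathcal G(\Phi,a,1+\zeta\ell)\big).
\]
By Lemma \ref{lem:G}, $\|\mathbf K(\uf,\G)\|\leq C_1(\delta+\delta_1^{1+\mu})$.
With $\delta_1:=2C_1\delta$ and $\delta_0$ small, $\mathbf K$ maps the ball into
itself. Bounded linear maps are weakly continuous, so Lemma \ref{lem:weak} shows
that $\mathbf K$ is weakly sequentially continuous. Hence it has a fixed point.

At the fixed point, $\Phi$ solves Eq.~\eqref{eq:mod} with the correct data. By
Lemma \ref{lem:local}, $\Psi=\Psi_{a(\tau)}+\Phi$ is a solution in the sense of
Definition \ref{def:sol}, and it is unique by Lemma \ref{lem:unique}. The limit
$a_\infty$ of $a(\tau)$ exists, and
$|a(\tau)-a_\infty|\lesssim\delta e^{-\omega\tau}$ by the Cauchy--Schwarz
inequality. Therefore
$\|\Psi(\tau)-\Psi_{a_\infty}\|_{\Hc^s}\lesssim\delta e^{-\omega\tau}$, which is
Theorem \ref{thm:stable}.

For Theorem \ref{thm:even} we restrict $\mathbf K$ to real even $(\uf,\G)$. The
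only real even element of $\operatorname{span}_\R\{\rf_j\}$ is $0$. Thus $h=0$ and
$a=0$, and the argument applies with $\omega=0$. Convergence follows from
Proposition \ref{prop:lin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surface}]
Theorem \ref{thm:stable} with $R=2$ applies at every center $x\in\B_\ell$ with the
same constants, because the multiplier bound for $y/|y|$ is translation invariant.
We obtain $T(x)$ and $a(x)=(\beta(x),\theta(x))$. The intersection of two cones is
a union of backward cones, so the solutions agree on it by Lemma \ref{lem:unique}.

Let $\rho:=|x_0-x_1|\in(0,\ell/8]$, and let the index $j$ denote evaluation at
$x_j$. The remark after \eqref{eq:Lm} gives $|T(x_0)-T(x_1)|\leq\rho$. Hence at
time $T(x_0)-4\rho$ both cones contain $x_0+\B_\rho$. On this ball we write
$x=x_0+\rho y$ and multiply the two profiles by $\rho^\alpha$. They become
\[
\kappa_pe^{i\theta_j}(1-|\beta_j|^2)^{\frac\alpha2}(c_j+\beta_j\cdot y)^{-\alpha},
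\qquad c_0=4,\quad c_1=4+\frac{T(x_1)-T(x_0)+\beta_1\cdot(x_0-x_1)}\rho,
\]
with $c_1\in[2,6]$. Both are within $O(\delta(\rho/\ell)^\omega)$ of
$\rho^\alpha u$ in $L^2(\B)$. We compare their arguments, and also the powers
$-\frac1\alpha$ of their moduli, which are affine in $y$. This gives
\[
|c_1-4|+|a(x_0)-a(x_1)|\lesssim\delta(\rho/\ell)^\omega.
\]
Hence $T$ is differentiable, $\nabla T=\beta$, and $a\in C^{0,\omega}$.
\end{proof}

\subsection{Steering the neutral modes}
For $s=s_p$ the function $h$ in Proposition \ref{prop:lin} is only square
integrable, so $a$ need not converge. The next lemma shows that any square
integrable $h$ can be produced by a choice of data.

\begin{lem}\label{lem:steer}
Let $s=s_p$. There is a bounded linear map
$\mathcal Z:L^2((0,\infty),\R^{d+1})\to\X$ such that $\Phi=\mathcal Zh$ solves
$\partial_\tau\Phi=(\Lf+\Lf')\Phi+h\cdot\rf$ and tends to $0$ in $\Hc^s$. If
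$h\cdot\rf$ is real or radial, so is $\Phi$.
\end{lem}
\begin{proof}
We first construct solutions $\Zf_j$ of the homogeneous equation that start at
high frequency and end at $\rf_j$. Choose a Schwartz function $\varphi$ with
Fourier support in $\{1\leq|\xi|\leq2\}$ and a number $\nu$ as follows. For
$j\leq d$, let $\varphi$ be real and odd with $\nabla\varphi(0)=-\alpha\kappa_pe_j$,
and let $\nu=\alpha+1$. For $j=d+1$, let $\varphi$ be purely imaginary and radial
with $\varphi(0)=i\kappa_p$, and let $\nu=\alpha$.

Let $w(\rho):=c_\nu\rho^{\nu+1/2}Y_{\nu+1/2}(\rho)$, where $Y$ is the Bessel
function of the second kind and $c_\nu$ is chosen so that $w(0+)=1$. By
\cite[Chapter 10]{NIST},
\[
w''-\tfrac{2\nu}\rho w'+w=0,\qquad w'=c_\nu\rho^{\nu+1/2}Y_{\nu-1/2}.
\]
Moreover, $w'$ is bounded on $(0,2]$, and $|w|+|w'|\lesssim\rho^\nu$ for
$\rho\geq1$. The function $v(\lambda):=\lambda^{-\nu}w(\lambda|\nabla|)\varphi$
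solves $\partial_\lambda^2v-\Delta v=\nu(\nu+1)\lambda^{-2}v$. With
$\lambda=e^{-\tau}$ and $\tilde w:=\nu w-\rho w'$, it follows that
\[
\Zf_j(\tau):=\Df_\lambda(v,-\partial_\lambda v)=\lambda^{\alpha-\nu}
\big(w(\lambda|\nabla|)\varphi,\ \tilde w(\lambda|\nabla|)\varphi\big)(\lambda\,.)
\]
solves $\partial_\tau\Zf_j=(\Lf+\Lf')\Zf_j$ on $\R\times\R^d$.

For $\lambda\leq1$ the pair in parentheses equals
$(\varphi,\nu\varphi)+O(\lambda)$ in every $C^l(\R^d)$ norm, and it is odd if
$j\leq d$. Taylor expansion at the origin therefore gives
\begin{equation}\label{eq:Zplus}
\|\Zf_j(\tau)-\rf_j\|_{C^l(\overline\B)}\lesssim_le^{-\tau}\qquad(\tau\geq0).
\end{equation}
For $\lambda\geq1$, the function $\Zf_j(\tau)$ has Fourier support in
$\{\lambda\leq|\xi|\leq2\lambda\}$, and the bounds on $w$ give
\begin{equation}\label{eq:Zminus}
\|\Zf_j(\tau)\|_{H^\sigma\times H^{\sigma-1}(\R^d)}\lesssim
\lambda^{\alpha+\sigma-\frac d2}=e^{(\sigma-s_p)|\tau|}\qquad(\tau\leq0).
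\end{equation}

For continuous $h$ with compact support, set
\begin{equation}\label{eq:Z}
\Phi(\tau):=\int_0^\tau h(\tau')\cdot\rf\,d\tau'
-\int_0^\infty h(\tau')\cdot\Zf(\tau-\tau')\,d\tau'.
\end{equation}
This solves the stated equation. It is the convolution of $h$ with the kernel
$1_{\tau>0}\rf-\Zf(\tau)$, whose $\Hc^{s-1/2}$ norm is $O(e^{-|\tau|/2})$ by
\eqref{eq:Zplus} and \eqref{eq:Zminus}. Hence
$\|\Phi\|_{L^2\Hc^{s-1/2}}\lesssim\|h\|_{L^2}$.

By \eqref{eq:Zminus}, the functions $\Zf_j(-\tau')$, $\tau'\geq0$, are uniformly
bounded in $H^s\times H^{s-1}(\R^d)$. This is the step that requires $s=s_p$.
Their Fourier supports show that $\Zf_i(-\tau')$ and $\Zf_j(-\tau'')$ are
orthogonal if $|\tau'-\tau''|>\log2$. Thus
\[
\|\Phi(0)\|_{\Hc^s}^2\lesssim
\iint_{|\tau'-\tau''|\leq\log2}|h(\tau')||h(\tau'')|\,d\tau'd\tau''
\lesssim\|h\|_{L^2}^2.
\]
Proposition \ref{prop:free} with $\G_2=\Lf'\Phi+h\cdot\rf$ now gives
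$\|\Phi\|_\X\lesssim\|h\|_{L^2}$ and the decay. We extend the map by density. The
symmetry statement follows from the choice of $\varphi$.
\end{proof}

The last integral in \eqref{eq:Z} solves the homogeneous linearized equation and
equals $(\int_0^\tau h)\cdot\rf+O(\|h\|_{L^2})$ in $\Hc^{s_p}$. Taking $h$ constant
on each of finitely many long intervals, we see that the linearized flow is
unbounded on every subspace of finite codimension. With $\rf_{d+1}$ this happens
even for radial solutions. Eigenvalues on the imaginary axis therefore cannot be
admitted in general in bounds such as \cite[Theorem 1.1]{Wal24}. There are none in
the real radial problem to which those bounds are applied.

\subsection{Proof of Theorem \ref{thm:drift}}
\begin{proof}
We fix $T=1$ and the given path $a$. For $\G$ in the closed ball of radius
$\delta_1$ in $\Y$, let $(\Phi',h,\zeta)$ be associated to $(0,\G)$ by
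Proposition \ref{prop:lin}, and set
\[
\Phi:=\Phi'+\mathcal Z(h-\dot a).
\]
Then $\partial_\tau\Phi=(\Lf+\Lf')\Phi-\dot a\cdot\rf+\G$,
$\|\Phi\|_\X\lesssim\delta_1+\delta$, and $\Phi(\tau)\to0$ in $\Hc^s$. Lemma
\ref{lem:G} gives
\[
\|\mathcal G(\Phi,a,1)\|_\Y\leq
C_1\big(\delta+(\delta_1+\delta)^{1+\mu}+\eta(\delta_1+\delta)\big).
\]
Take $\delta_1:=2C_1\delta$, and then $\eta$ and $\delta_0$ small. The map
$\G\mapsto\mathcal G(\Phi,a,1)$ then preserves the ball. It is weakly sequentially
continuous by Lemma \ref{lem:weak}, so it has a fixed point. As before,
$\Psi=\Psi_{a(\tau)}+\Phi$ defines a solution $u$ in $\Gamma^1$, and it has the
asserted behavior. As data we take $(f,g):=\Df_\ell^{-1}(\Psi_0+E\Phi(0))$, so that
$\delta(f,g)\lesssim\delta$. In the real or radial case we work in the
corresponding closed subspace of $\Y$, and replace $E\Phi(0)$ by its real part or
its spherical average.

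For the last assertion, take a unit vector $e\in\R^{d+1}$ and
\[
a(\tau):=\eta\sin\big(\epsilon\log(1+\tau)\big)e.
\]
Then $\|\dot a\|_{L^2}\leq\eta\epsilon$, so $\delta(f,g)$ is as small as we like if
$\epsilon$ and $\ell$ are small. The limit points of $\Psi(\tau)$ in $\Hc^s$ form
the entire arc $\{\Psi_{ce}:|c|\leq\eta\}$. This rules out convergence with $T=1$.
Suppose that a solution with the same data converged to some $u^T_{a'}$ in
$\Gamma^T$ with $T\neq1$. By Lemma \ref{lem:unique}, the two solutions would agree
in the smaller of the two cones. Their $L^m$ norm there would be infinite by
\eqref{eq:Lm}, and finite by \eqref{eq:int} applied in the larger cone. This
contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, and R.~Danchin. \emph{Fourier Analysis and
Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{Bri} B.~Bringmann. Stable blowup for the focusing energy critical
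nonlinear wave equation under random perturbations. arXiv:2002.07352.
\bibitem{CMZ} T.~Cazenave, Y.~Martel, and L.~Zhao. Solutions with prescribed local
blow-up surface for the nonlinear wave equation. \emph{Adv. Nonlinear Stud.} 19,
2019.
\bibitem{CK} M.~Christ and A.~Kiselev. Maximal functions associated to
filtrations. \emph{J. Funct. Anal.} 179, 2001.
\bibitem{Don17} R.~Donninger. Strichartz estimates in similarity coordinates and
stable blowup for the critical wave equation. \emph{Duke Math. J.} 166, 2017.
\bibitem{DR} R.~Donninger and Z.~Rao. Blowup stability at optimal regularity for
the critical wave equation. \emph{Adv. Math.} 370, 2020.
\bibitem{DS16} R.~Donninger and B.~Sch\"orkhuber. On blowup in supercritical wave
equations. \emph{Comm. Math. Phys.} 346, 2016.
\bibitem{DW20} R.~Donninger and D.~Wallauch. Blowup behavior of strongly perturbed
wave equations. arXiv:2006.04600.
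\bibitem{EN} K.-J.~Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear
Evolution Equations}. Springer, 2000.
\bibitem{GV} J.~Ginibre and G.~Velo. Generalized Strichartz inequalities for the
wave equation. \emph{J. Funct. Anal.} 133, 1995.
\bibitem{HZ12} M.~A.~Hamza and H.~Zaag. A Lyapunov functional and blow-up results
for a class of perturbed semilinear wave equations. \emph{Nonlinearity} 25, 2012.
\bibitem{HZ13} M.~A.~Hamza and H.~Zaag. Blow-up results for semilinear wave
equations in the super-conformal case. arXiv:1301.0473.
\bibitem{KL} I.~Kadar and W.~Li. Scattering and stability for ODE-type blow-up
surfaces for focusing nonlinear wave equations. arXiv:2602.02715.
\bibitem{KiL} S.~Kichenassamy and W.~Littman. Blow-up surfaces for nonlinear wave
equations, I. \emph{Comm. Partial Differential Equations} 18, 1993.
\bibitem{Lin96} H.~Lindblad. Counterexamples to local existence for semi-linear
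wave equations. \emph{Amer. J. Math.} 118, 1996.
\bibitem{LS} H.~Lindblad and C.~D.~Sogge. On existence and scattering with minimal
regularity for semilinear wave equations. \emph{J. Funct. Anal.} 130, 1995.
\bibitem{Liu} J.~Liu. A note on the stability of self-similar blow-up solutions
for superconformal semilinear wave equations. arXiv:2504.05911.
\bibitem{MZ15} F.~Merle and H.~Zaag. On the stability of the notion of
non-characteristic point and blow-up profile for semilinear wave equations.
\emph{Comm. Math. Phys.} 333, 2015.
\bibitem{MZ16} F.~Merle and H.~Zaag. Dynamics near explicit stationary solutions
in similarity variables for solutions of a semilinear wave equation in higher
dimensions. \emph{Trans. Amer. Math. Soc.} 368, 2016.
\bibitem{NIST} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert, and C.~W.~Clark,
editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University
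Press, 2010.
\bibitem{Ost} M.~Ostermann. Stable blowup for focusing semilinear wave equations
in all dimensions. arXiv:2304.08187.
\bibitem{Pee} J.~Peetre. Interpolation of Lipschitz operators and metric spaces.
\emph{Mathematica (Cluj)} 12, 1970.
\bibitem{Ryc} V.~S.~Rychkov. On restrictions and extensions of the Besov and
Triebel--Lizorkin spaces with respect to Lipschitz domains. \emph{J. London Math.
Soc.} 60, 1999.
\bibitem{Wal23} D.~Wallauch. Strichartz estimates and blowup stability for energy
critical nonlinear wave equations. arXiv:2204.03388.
\bibitem{Wal24} D.~Wallauch. On Strichartz estimates and optimal blowup stability
of supercritical wave equations. arXiv:2411.15939.
\end{thebibliography}
\end{document}
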